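\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\title{The sharp decay exponent in the Mermin--Wagner theorem\\ for long-range spin glasses}
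\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical and quantum spin systems on $\Z^2$ with a continuous symmetry and independent centered random couplings of size at most $|x-y|^{-\alpha}$. For $\alpha\ge 5/2$ we prove that, almost surely, every equilibrium state at every positive temperature is invariant under the symmetry. For every $\alpha\in(2,5/2)$ we construct a classical system in this class whose symmetry is almost surely broken at low temperature. Earlier results required either $\alpha>3$ or boundary conditions independent of the couplings. We also show that, for all $\alpha>2$, no equilibrium state breaks the symmetry at a positive density.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider spin systems on $\Z^2$ with a formal Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{e}\Phi_e,\qquad \Phi_e=U_e+J_eV_e .
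\end{equation}
The sum runs over all two-point sets $e=\{x,y\}\subset\Z^2$, which we call edges. The pair interactions $U_e$, $V_e$ are nonrandom and share a continuous symmetry, and the couplings $J_e$ are real random variables such that
\begin{equation}\label{cond:J}\tag{J}
\text{the $J_e$ are independent,}\qquad \E J_e=0,\qquad \E J_e^2\le1 .
\end{equation}
The basic example is the long-range vector spin glass
\begin{equation}\label{eq:ON}
H=-\sum_{\{x,y\}}\frac{J_{xy}}{|x-y|^{\alpha}}\,\sigma_x\cdot\sigma_y,\qquad \sigma_x\in S^{N-1},\quad N\ge2 .
\end{equation}

The Mermin--Wagner theorem forbids the breaking of a continuous symmetry in two dimensions if the interaction decays fast enough. For the ferromagnet $J_e\equiv1$ the condition is $\alpha\ge4$. Random signs produce cancellations, and two results from the 1980s quantify them. Picco \cite{Pi83} proved, for plane rotators, that almost surely \emph{all} Gibbs measures are rotation invariant if $\alpha>3$. Van Enter and Fr\"ohlich \cite{EF85} reached the whole summable range $\alpha>2$, for states obtained from boundary conditions that do not depend on the couplings. The remaining Gibbs measures, often called exotic \cite{GNS93}, may be adapted to the signs of the $J_e$. To our knowledge, it has been open since then whether they can break the symmetry when $2<\alpha\le3$.

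We answer this question for the class \eqref{eq:H}. The threshold is neither $2$ nor $3$, but $5/2$.

Classical and quantum systems will be treated together. A single spin is described by an algebra $\cA_0$ with a reference state $\lambda$. In the \emph{classical case}, $\cA_0=C(\Sigma)$ for a compact metric space $\Sigma$, and $\lambda$ is a Borel probability measure. In the \emph{quantum case}, $\cA_0$ is a full matrix algebra and $\lambda$ is the normalized trace. For $\Lambda\subset\Z^2$ we write $\cA_\Lambda$ and $\lambda_\Lambda$ for the tensor products over $\Lambda$, and $\omega_\Lambda$ for the restriction to $\cA_\Lambda$ of a state $\omega$ on $\cA:=\cA_{\Z^2}$. In the classical case, states are probability measures and restrictions are marginals.

The symmetry is a strongly continuous group $(\tau_t)_{t\in\R}$ of $*$-automorphisms of $\cA_0$ with $\lambda\circ\tau_t=\lambda$. We use the same symbol for its simultaneous action on all spins. A self-adjoint $\Phi\in\cA_e$ is called \emph{invariant} if $\tau_t\Phi=\Phi$ for all $t$, and we then put
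\[
\|\Phi\|_*:=\|\Phi\|+\sup_{t\ne0}\,t^{-2}\bigl\|(\tau_t\otimes\id)\Phi+(\tau_{-t}\otimes\id)\Phi-2\Phi\bigr\| .
\]
Let $|\cdot|$ be the maximum norm on $\Z^2$ and $|e|:=|x-y|$ for $e=\{x,y\}$. We assume throughout that all $U_e$ and $V_e$ are invariant, that
\begin{equation}\label{cond:U}\tag{U}
\|U_{\{x,y\}}\|_*\le u(x-y)\quad\text{for an even function $u\ge0$ with}\quad\sum_{z\in\Z^2}|z|^2u(z)<\infty,
\end{equation}
and that, for some $\alpha>2$ and $c_V>0$,
\begin{equation}\label{cond:V}\tag{V$_\alpha$}
\|V_e\|_*\le c_V|e|^{-\alpha}\qquad\text{for every edge $e$.}
\end{equation}
The random variables $b_x:=\sum_{e\ni x}(\|U_e\|+|J_e|\|V_e\|)$ then have uniformly bounded expectations. We always work on the almost sure event that all $b_x$ are finite. For finite $\Lambda$ we may thus define
\[
H_\Lambda:=\sum_{e\subset\Lambda}\Phi_e,\qquad W_\Lambda:=\sum_{e\in\partial\Lambda}\Phi_e,
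\]
where $\partial\Lambda$ is the set of edges with exactly one endpoint in $\Lambda$. The relative entropy is denoted by $S(\cdot|\cdot)$.

\begin{definition}\label{def:eq}
For a state $\omega$ and a finite set $\Lambda$, let
\[
s_\Lambda(\omega):=\sup\bigl\{S(\omega_\Delta\,|\,\lambda_\Lambda\otimes\omega_{\Delta\setminus\Lambda})\;:\;\Delta\supset\Lambda\text{ finite}\bigr\}.
\]
We call $\omega$ an \emph{equilibrium state} at inverse temperature $\beta>0$, and write $\omega\in\cG_\beta$, if
\begin{equation}\label{eq:LTS}
s_\Lambda(\omega)+\beta\,\omega(H_\Lambda+W_\Lambda)\le s_\Lambda(\omega')+\beta\,\omega'(H_\Lambda+W_\Lambda)
\end{equation}
for every finite $\Lambda$ and every state $\omega'$ with $\omega'_{\Lambda^c}=\omega_{\Lambda^c}$.
\end{definition}

\begin{remark}
(i) In the classical case, $s_\Lambda(\omega)$ is the mean relative entropy, with respect to $\lambda_\Lambda$, of the conditional law of the spins in $\Lambda$ given those outside. By the finite-volume Gibbs variational principle, $\cG_\beta$ is therefore the set of all Gibbs measures in the sense of Dobrushin, Lanford and Ruelle (DLR).\\
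(ii) In the quantum case, \eqref{eq:LTS} is local thermodynamic stability. If the $J_e$ are uniformly bounded, then \eqref{eq:H} generates a dynamics and $\cG_\beta$ is the set of all its KMS states, see \cite{AS77,Se77} and \cite[Section 6.2]{BR97}.\\
(iii) The set $\cG_\beta$ depends on the couplings. We put no restriction on how an element of it is selected.
\end{remark}

We begin with the positive result.

\begin{thm}\label{thm:main}
Assume \eqref{cond:J}, \eqref{cond:U} and \eqref{cond:V} with $\alpha\ge5/2$. Then, almost surely,
\[
\omega\circ\tau_t=\omega\qquad\text{for all $\beta>0$, $\omega\in\cG_\beta$ and $t\in\R$.}
\]
\end{thm}

\begin{remark}
(i) A connected Lie group is generated by finitely many one-parameter subgroups, so Theorem~\ref{thm:main} extends to such symmetry groups. For $\alpha\ge5/2$, almost surely all Gibbs measures of \eqref{eq:ON} are thus $SO(N)$-invariant.\\
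(ii) The couplings need not be symmetric or identically distributed, and only their first two moments enter.
\end{remark}

The second result shows that $5/2$ cannot be lowered. Let $\T\subset\mathbb{C}$ be the unit circle. We take classical spins $(s_x,z_x)\in\{-1,1\}\times\T$ with the uniform reference measure and the symmetry $z_x\mapsto e^{it}z_x$. Writing $x\sim y$ for pairs at Euclidean distance one, we consider
\begin{equation}\label{eq:model}
H=-\sum_{x\sim y}\bigl(\Re(z_x\bar z_y)+\kappa_{xy}s_xs_y\bigr)-\sum_{\{x,y\}}\kappa'_{xy}\frac{J_{xy}}{|x-y|^\alpha}\,s_xs_y\Re(z_x\bar z_y)
\end{equation}
with nonrandom $\kappa_{xy},\kappa'_{xy}\in\{0,1\}$ and independent standard Gaussian $J_{xy}$. The second sum is a diluted version of \eqref{eq:ON} for the plane rotators $\sigma_x=s_xz_x$. Conditions \eqref{cond:J}, \eqref{cond:U} and \eqref{cond:V} hold.

\begin{thm}\label{thm:counter}
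Let $2<\alpha<5/2$. There exist $\kappa$, $\kappa'$ and $\beta_1<\infty$ such that, for every $\beta\ge\beta_1$, the system \eqref{eq:model} almost surely has a Gibbs measure which is not rotation invariant.
\end{thm}

Symmetry breaking of this kind is never macroscopic. Let $\Lambda_R:=\{x\in\Z^2:|x|\le R\}$, and let $f_y$ denote the translate of $f\in\cA$ by $y\in\Z^2$.

\begin{thm}\label{thm:density}
Assume \eqref{cond:J}, \eqref{cond:U} and \eqref{cond:V} with $\alpha>2$. Then, almost surely, for all $\beta_0>0$, $f\in\cA$ and $t\in\R$,
\[
\lim_{R\to\infty}\ \sup_{\beta\le\beta_0,\ \omega\in\cG_\beta}\ \frac1{|\Lambda_R|}\sum_{y\in\Lambda_R}|\omega(\tau_tf_y)-\omega(f_y)|^2=0 .
\]
\end{thm}

\begin{remark}
(i) For \eqref{eq:ON}, Theorem~\ref{thm:density} with $t=\pi$ shows that the Edwards--Anderson order parameter $\lim_R|\Lambda_R|^{-1}\sum_{y\in\Lambda_R}|\omega(\sigma_y)|^2$ vanishes in every Gibbs measure.\\
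(ii) In Theorem~\ref{thm:counter} the symmetry is broken by the random term: without it, Theorem~\ref{thm:main} applies. Yet our example has $\sum_e\|V_e\|^2<\infty$, so the total random energy of each fixed configuration is almost surely finite.\\
(iii) The exponent $5/2$ is optimal for the class defined by \eqref{cond:J}, \eqref{cond:U}, \eqref{cond:V}, and the example showing this is classical and inhomogeneous. We do not decide whether the particular model \eqref{eq:ON} with identically distributed couplings has noninvariant Gibbs measures for some $\alpha\in(2,5/2)$.
\end{remark}

The three exponents $2$, $5/2$ and $3$ have a common heuristic explanation. For a fixed configuration in $\Lambda_R$, the edges of length of order $R$ contribute a random energy of order $R^{2-\alpha}$. By choosing the best of $e^{h}$ configurations one gains a factor $\sqrt h$, and the symmetry should be preserved if $\sqrt h\,R^{2-\alpha}$ stays bounded. The value $h=1$ leads to $\alpha=2$, and the full entropy $h=R^2$ leads to $\alpha=3$. Our proofs show that the relevant value is $h=R$:
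\begin{enumerate}
\item[(i)] On $\Lambda_R$, every equilibrium state is within relative entropy $O(R)$ of the Gibbs state with free boundary conditions.
\item[(ii)] The latter state depends on the couplings as well, but only weakly on each of them. Its correlation with the $J_e$ acts like a deterministic interaction $|e|^{-2\alpha}$, which is harmless for $\alpha>2$.
\item[(iii)] Conversely, in \eqref{eq:model} a boundary condition at infinity can prescribe $R^{1-\eps}$ Ising signs at distance $R$ from the origin. This suffices to give the couplings a ferromagnetic bias.
\end{enumerate}

We now place these results in the literature. For deterministic interactions, the theorem of Mermin and Wagner \cite{MW66} was extended to the invariance of all equilibrium states in \cite{DS75,Pf81,FP81}, and to nonsmooth interactions in \cite{ISV02}. Its failure for ferromagnets with $\alpha<4$ is due to Kunz and Pfister \cite{KP76}. We take from \cite{Pf81,FP81} the comparison of a state with two opposite, slowly varying rotations of it.

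For random interactions, \cite{Pi83,EF85} are the closest results we know of; see also \cite{vE85} for correlation bounds. The distinction between all Gibbs measures and those obtained from fixed boundary conditions also separates the one-dimensional results \cite{Kh80} and \cite{COE87}, and it is surveyed in \cite{EEL19}. Gandolfi, Newman and Stein \cite{GNS93} constructed exotic states for interactions which are not absolutely summable. Read \cite{Re21} obtained information bounds for states drawn from metastates. The device of exploiting the weak dependence of a Gibbs state on a single coupling is familiar from \cite{EF85,COE87}.

Three further ideas are borrowed. The free energy comparison behind (i) is the one in the area law of Wolf, Verstraete, Hastings and Cirac \cite{WVHC08}. Bounding a selection bias by the square root of an entropy is a principle from adaptive data analysis \cite{RZ20}. Step (iii) uses the second moment method for planted signals in Gaussian matrices, as in \cite{ALR87,PWBM18}.

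Section~\ref{sec:prelim} contains examples and two elementary lemmas. The entropy bound (i) is proved in Section~\ref{sec:area}. Section~\ref{sec:selection} turns it into the selection lemma, Theorem~\ref{thm:selection}, from which Theorems~\ref{thm:main} and~\ref{thm:density} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:counter}, which is independent of the others, proves Theorem~\ref{thm:counter}.

\section{Preliminaries and examples}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:proof} we fix $\beta_0>0$, and $C$ denotes constants depending only on $u$, $c_V$, $\alpha$ and $\beta_0$. Radii $R$ are positive integers.

\subsection{Examples}

\begin{example}{\it (Classical vector spins)}
Let $\Sigma=S^{N-1}$ with the uniform measure, and let $\tau_t$ be induced by the rotation through the angle $t$ in a coordinate plane. Then $\|\sigma_x\cdot\sigma_y\|_*\le2$, so \eqref{eq:ON} satisfies \eqref{cond:V}. One may replace $\sigma_x\cdot\sigma_y$ by a $C^2$ function of it, and add bounded nonrandom exchange couplings of finite range.
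\end{example}

\begin{example}{\it (Quantum spins)}
Here $\tau_tf=e^{itQ}fe^{-itQ}$ for a self-adjoint matrix $Q$, and differentiating twice gives $\|\Phi\|_*\le(1+4\|Q\|^2)\|\Phi\|$. Hence \eqref{cond:U} and \eqref{cond:V} are conditions on operator norms only. They cover the long-range Heisenberg and XXZ spin glasses of any spin, as well as hard-core bosons with centered random hopping amplitudes.
\end{example}

\subsection{Relative entropy}

We use the following standard properties of the relative entropy, valid in both cases \cite{OP93}. It decreases under restriction to a subsystem, is invariant under automorphisms, and is additive for product states. For disjoint finite sets $B,B'$,
\begin{equation}\label{eq:superadd}
S(\nu_{B\cup B'}|\lambda_{B\cup B'})\ge S(\nu_B|\lambda_B)+S(\nu_{B'}|\lambda_{B'}).
\end{equation}
For $\bar\nu=\frac12(\nu^++\nu^-)$ one has $\sum_\pm S(\nu^\pm|\rho)=2S(\bar\nu|\rho)+\sum_\pm S(\nu^\pm|\bar\nu)$. Together with Pinsker's inequality $S(\nu|\rho)\ge\frac12\|\nu-\rho\|^2$, this gives
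\begin{equation}\label{eq:convex}
S(\bar\nu|\rho)+\tfrac18\|\nu^+-\nu^-\|^2\le\tfrac12S(\nu^+|\rho)+\tfrac12S(\nu^-|\rho).
\end{equation}

Let $(\cB,\lambda)$ be any pair of the classical or the quantum type, for instance $(\cA_\Lambda,\lambda_\Lambda)$ with $\Lambda$ finite. For self-adjoint $K\in\cB$ we put
\[
p(K):=\log\lambda(e^K),\qquad \lambda^K(\psi):=\lambda(e^{K-p(K)}\psi).
\]
Then
\begin{equation}\label{eq:identity}
S(\nu|\lambda^K)=S(\nu|\lambda)-\nu(K)+p(K).
\end{equation}
Since $S(\nu|\lambda^{K+K'})\ge0$, it follows that
\begin{equation}\label{eq:DV}
\nu(K')\le S(\nu|\lambda^K)+p(K+K')-p(K).
\end{equation}
Moreover, $\frac{d}{dh}p(K+hK')=\lambda^{K+hK'}(K')$, and
\begin{equation}\label{eq:lip}
|p(K)-p(K')|\le\|K-K'\|,\qquad|\lambda^K(\psi)-\lambda^{K'}(\psi)|\le2\|\psi\|\,\|K-K'\| .
\end{equation}
Both bounds follow by differentiating along the segment from $K$ to $K'$. In the quantum case the second one uses Duhamel's formula and H\"older's inequality for the trace.

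For $\theta:\Z^2\to\R$ with finite support, let $\tau_\theta:=\bigotimes_x\tau_{\theta(x)}$ and $D_\theta:=\tau_\theta+\tau_{-\theta}-2\,\id$. We write $|\nabla_e\theta|:=|\theta(x)-\theta(y)|$ for $e=\{x,y\}$. An invariant $\Phi\in\cA_e$ satisfies $\tau_\theta\Phi=(\tau_{\theta(x)-\theta(y)}\otimes\id)\Phi$, and hence
\begin{equation}\label{eq:second-diff}
\|D_\theta\Phi\|\le|\nabla_e\theta|^2\,\|\Phi\|_* .
\end{equation}

\begin{lem}\label{lem:twist}
For $\omega\in\cG_\beta$ and $\theta$ with finite support,
\[
\|\omega\circ\tau_\theta-\omega\circ\tau_{-\theta}\|^2\le4\beta\sum_e\omega(D_\theta\Phi_e).
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be a finite set containing the support of $\theta$. Put $\omega^\pm=\omega\circ\tau_{\pm\theta}$ and $\omega'=\frac12(\omega^++\omega^-)$. These states agree with $\omega$ outside $\Lambda$. For finite $\Delta\supset\Lambda$, the state $\rho=\lambda_\Lambda\otimes\omega_{\Delta\setminus\Lambda}$ is invariant under $\tau_\theta$, so \eqref{eq:convex} yields
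\[
S(\omega'_\Delta|\rho)+\tfrac18\|\omega^+_\Delta-\omega^-_\Delta\|^2\le S(\omega_\Delta|\rho).
\]
All three terms increase with $\Delta$. Therefore $s_\Lambda(\omega')+\frac18\|\omega^+-\omega^-\|^2\le s_\Lambda(\omega)$. The right side is finite, by \eqref{eq:LTS} with the competitor $\lambda_\Lambda\otimes\omega_{\Lambda^c}$. Now \eqref{eq:LTS} with the competitor $\omega'$ gives
\[
\tfrac18\|\omega^+-\omega^-\|^2\le\beta(\omega'-\omega)(H_\Lambda+W_\Lambda)=\frac\beta2\sum_e\omega(D_\theta\Phi_e).\qedhere
\]
\end{proof}

The next lemma is the only place in the proofs of Theorems~\ref{thm:main} and~\ref{thm:density} where independence and centering are used.

\begin{lem}\label{lem:average}
Let $F$ be a finite set of edges, let $\psi_e\in\cB$, $e\in F$, be nonrandom and self-adjoint, and put $\Psi=\sum_{e\in F}J_e\psi_e$. Let $K\in\cB$ be a self-adjoint function of $(J_e)_{e\in F}$ which satisfies $p(K)=0$ and is Lipschitz in $J_e$ with constant $\ell_e$. Then, for $h\ge0$,
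\begin{align*}
\E\,p(K+h\Psi)&\le2h\sum_{e\in F}\ell_e\|\psi_e\|+h^2\sum_{e\in F}\|\psi_e\|^2,\\
\Var p(K+h\Psi)&\le\sum_{e\in F}(\ell_e+h\|\psi_e\|)^2 .
\end{align*}
\end{lem}

\begin{proof}
We have $\frac{d}{dh}p(K+h\Psi)=\sum_eJ_ea_e$ with $a_e=\lambda^{K+h\Psi}(\psi_e)$. Let $a_e^0$ be the value of $a_e$ when $J_e$ is replaced by $0$. It is bounded and independent of $J_e$, so $\E J_ea_e^0=0$. By \eqref{eq:lip},
\[
\E J_ea_e=\E J_e(a_e-a_e^0)\le2\|\psi_e\|(\ell_e+h\|\psi_e\|)\,\E J_e^2 .
\]
Summation over $e$ and integration in $h$ give the first bound. The second one is the Efron--Stein inequality, because $p(K+h\Psi)$ is Lipschitz in $J_e$ with constant $\ell_e+h\|\psi_e\|$.
\end{proof}

\section{An area law for equilibrium states}\label{sec:area}

Let $\rho_{\Lambda,\beta}:=\lambda_\Lambda^{-\beta H_\Lambda}$ be the Gibbs state in $\Lambda$ with free boundary conditions. In this section we prove the following bound. Note that for $\alpha\le3$ the sum of the norms of the terms of $W_{\Lambda_R}$ may grow faster than $R$.

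\begin{thm}\label{thm:area}
Let $\alpha>2$. For every $R$ there is a random variable $Y_R\ge0$ with $\E Y_R\le CR$ such that
\[
S(\omega_{\Lambda_R}\,|\,\rho_{\Lambda_R,\beta})\le Y_R\qquad\text{for all $\beta\le\beta_0$ and $\omega\in\cG_\beta$.}
\]
\end{thm}

We start from a bound of volume order. Let $\cP$ be the random set of states $\nu$ on $\cA$ such that
\begin{equation}\label{eq:volume}
S(\nu_B|\lambda_B)\le2\beta_0\sum_{x\in B}b_x\qquad\text{for all finite $B\subset\Z^2$.}
\end{equation}

\begin{lem}\label{lem:compare}
Let $\beta\le\beta_0$, $\omega\in\cG_\beta$, let $\Lambda$ be finite, and put $\tilde\omega=\rho_{\Lambda,\beta}\otimes\omega_{\Lambda^c}$. Then $\omega,\tilde\omega\in\cP$, and
\begin{equation}\label{eq:compare}
S(\omega_\Lambda|\rho_{\Lambda,\beta})\le\beta\bigl(\tilde\omega(W_\Lambda)-\omega(W_\Lambda)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Using \eqref{eq:LTS} in a finite set $B$ with the competitor $\lambda_B\otimes\omega_{B^c}$, we get
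\[
S(\omega_B|\lambda_B)\le s_B(\omega)\le2\beta\|H_B+W_B\|\le2\beta\sum_{x\in B}b_x .
\]
Thus $\omega\in\cP$. By \eqref{eq:identity}, the state $\rho=\rho_{\Lambda,\beta}$ minimizes
\[
\mathcal F(\nu):=S(\nu|\lambda_\Lambda)+\beta\nu(H_\Lambda)=S(\nu|\rho)-p(-\beta H_\Lambda).
\]
For $B\subset\Lambda$ we compare $\rho$ with $\lambda_B\otimes\rho_{\Lambda\setminus B}$ and use \eqref{eq:superadd}. This gives
\[
S(\rho_B|\lambda_B)\le S(\rho|\lambda_\Lambda)-S(\rho_{\Lambda\setminus B}|\lambda_{\Lambda\setminus B})\le2\beta\sum_{x\in B}b_x .
\]
Additivity now shows $\tilde\omega\in\cP$. Finally, $s_\Lambda(\tilde\omega)=S(\rho|\lambda_\Lambda)$ and $s_\Lambda(\omega)\ge S(\omega_\Lambda|\lambda_\Lambda)$. Hence \eqref{eq:LTS} implies $\mathcal F(\omega_\Lambda)+\beta\omega(W_\Lambda)\le\mathcal F(\rho)+\beta\tilde\omega(W_\Lambda)$, which is \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
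For $z\in\Z^2$, at most $CR\min\{|z|,R\}$ edges of the form $\{x,x+z\}$ belong to $\partial\Lambda_R$. By \eqref{cond:U}, the terms $U_e$ therefore contribute at most $CR$ to the right side of \eqref{eq:compare}.

For $r\in\{1,2,4,\dots\}$ let $F_r=\{e\in\partial\Lambda_R:r\le|e|<2r\}$, let $B_r$ be the set of endpoints of these edges, and put $\Psi_r=\sum_{e\in F_r}J_eV_e$. We have
\[
|B_r|\le Cv_r,\qquad\sum_{e\in F_r}\|V_e\|^2\le Cw_r,\qquad\text{where}\quad v_r=r(R+r),\quad w_r=r^{2-2\alpha}R\min\{r,R\}.
\]
Let $h=(v_r/w_r)^{1/2}$. We apply \eqref{eq:DV} in $\cA_{B_r}$ with $K=0$ and $K'=\pm h\Psi_r$. By \eqref{eq:volume}, all $\nu,\tilde\nu\in\cP$ satisfy
\[
\tilde\nu(\Psi_r)-\nu(\Psi_r)\le Y_{R,r}:=\frac1h\Bigl(4\beta_0\sum_{x\in B_r}b_x+p(h\Psi_r)+p(-h\Psi_r)\Bigr).
\]
The choice $\nu=\tilde\nu=\lambda_{\Z^2}$ shows $Y_{R,r}\ge0$. Lemma~\ref{lem:average} with $K=0$ and the inequality $(R+r)\min\{r,R\}\le2rR$ give
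\[
\E Y_{R,r}\le C(h^{-1}v_r+hw_r)=2C(v_rw_r)^{1/2}\le CRr^{2-\alpha}.
\]
This is summable over dyadic $r$ because $\alpha>2$. By Lemma~\ref{lem:compare}, the variable $Y_R=CR+\beta_0\sum_rY_{R,r}$ has the required properties.
\end{proof}

\section{The selection lemma}\label{sec:selection}

The following estimate limits how well an equilibrium state can be correlated with the couplings. Both the state and its temperature may be chosen after all couplings are known.

\begin{thm}[Selection lemma]\label{thm:selection}
Let $\alpha>2$. For the edges $e\subset\Lambda_R$, let $\psi_e\in\cA_{\Lambda_R}$ be nonrandom and self-adjoint. Then there is a random variable $X\ge0$ with
\[
\E X\le C\Bigl(R\sum_e\|\psi_e\|^2\Bigr)^{1/2}
\]
such that
\[
\sum_eJ_e\,\omega(\psi_e)\le C\sum_e|e|^{-\alpha}\|\psi_e\|+X\qquad\text{for all $\beta\le\beta_0$ and $\omega\in\cG_\beta$.}
\]
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda_R$ and $\Psi=\sum_eJ_e\psi_e$. We may assume that not all $\psi_e$ vanish, and define $h>0$ by $h^2\sum_e\|\psi_e\|^2=R$. Put
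\[
K_\beta:=-\beta H_\Lambda-p(-\beta H_\Lambda),
\]
so that $p(K_\beta)=0$ and $\lambda_\Lambda^{K_\beta}=\rho_{\Lambda,\beta}$. By \eqref{eq:DV} and Theorem~\ref{thm:area},
\begin{equation}\label{eq:sel1}
h\,\omega(\Psi)\le Y_R+p(K_\beta+h\Psi)\qquad\text{for $\beta\le\beta_0$, $\omega\in\cG_\beta$.}
\end{equation}
By \eqref{eq:lip}, we have $\|K_\beta-K_{\beta'}\|\le2|\beta-\beta'|\,\|H_\Lambda\|$, and $K_\beta$ is Lipschitz in $J_e$ with constant $\ell_e=2\beta_0c_V|e|^{-\alpha}$.

To treat all temperatures at once, we regard $\beta$ as an additional spin with the $R$ values $i\beta_0/R$, $1\le i\le R$. That is, we consider
\[
G:=\log\Bigl(\frac1R\sum_{i=1}^R\lambda_\Lambda\bigl(\exp(K_{i\beta_0/R}+h\Psi)\bigr)\Bigr).
\]
Every $\beta\in(0,\beta_0]$ is within distance $\beta_0/R$ of one of these values. Hence
\begin{equation}\label{eq:sel2}
p(K_\beta+h\Psi)\le G+\log R+2\beta_0R^{-1}\|H_\Lambda\| .
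\end{equation}
Now $G$ has the form $p(K+h\Psi)$ in a larger algebra, with $K=\bigoplus_iK_{i\beta_0/R}$ and with $\Psi$ repeated in each summand. In the classical case this algebra is $C(\Sigma^\Lambda\times\{1,\dots,R\})$, with the uniform measure on the second factor. In the quantum case it is $\cA_\Lambda\otimes\mathbb{C}^{R\times R}$, with the normalized trace. We have $p(K)=0$, and $K$ has the Lipschitz constants $\ell_e$. Lemma~\ref{lem:average} thus yields
\begin{equation}\label{eq:sel3}
\E G\le Ch\sum_e|e|^{-\alpha}\|\psi_e\|+R,\qquad\Var G\le2\sum_{e\subset\Lambda}\ell_e^2+2R\le CR^2 .
\end{equation}
By \eqref{eq:sel1}--\eqref{eq:sel3}, the asserted inequality holds with
\[
X:=\frac1h\Bigl(Y_R+\log R+2\beta_0R^{-1}\|H_\Lambda\|+R+|G-\E G|\Bigr).
\]
Since $\E\|H_\Lambda\|\le\sum_{x\in\Lambda}\E b_x\le CR^2$, we obtain $\E X\le CR/h$. This is the claimed bound.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:density}}\label{sec:proof}

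Both proofs use a logarithmic spin wave. Fix $t\in\R$ and integers $m,n\ge1$. Put $L=2^{m+n}$ and
\[
\theta(x):=\frac t2\min\Bigl\{1,\ \frac1n\log_2^+\frac{L}{\max\{|x|,1\}}\Bigr\}.
\]
Then $\theta=t/2$ on $\Lambda_{2^m}$ and $\theta(x)=0$ for $|x|\ge L$. For $e=\{x,y\}$ with $|x|\le|y|$,
\begin{equation}\label{eq:grad}
|\nabla_e\theta|\le\frac{|t|}n\log_2^+\frac{\min\{|y|,L\}}{\max\{|x|,1\}} .
\end{equation}
Consequently,
\[
\sum_{x\sim y}|\theta(x)-\theta(y)|^2\le \frac{Ct^2}{n^2}\sum_{2^m\le|x|\le L}|x|^{-2}\le \frac{Ct^2}{n},
\]
and the triangle inequality in $\ell^2(\Z^2)$ gives $\sum_x|\theta(x+z)-\theta(x)|^2\le C|z|^2t^2/n$. Since $2\alpha>4$, we conclude from \eqref{eq:second-diff}, \eqref{cond:U} and \eqref{cond:V} that
\begin{equation}\label{eq:det}
\sum_e\|D_\theta U_e\|+\sum_e|e|^{-\alpha}\|D_\theta V_e\|\le\frac{Ct^2}n\sum_{z\ne0}|z|^2\bigl(u(z)+|z|^{-2\alpha}\bigr)\le\frac{Ct^2}n .
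\end{equation}
Evaluating $\omega\circ\tau_\theta-\omega\circ\tau_{-\theta}$ at $\tau_{t/2}f$ and using Lemma~\ref{lem:twist}, we obtain
\begin{equation}\label{eq:start}
|\omega(\tau_tf)-\omega(f)|^2\le\frac{Ct^2}n+4\beta\sum_eJ_e\,\omega(D_\theta V_e)
\end{equation}
for all $\beta\le\beta_0$, $\omega\in\cG_\beta$ and $f\in\cA_{\Lambda_{2^m}}$ with $\|f\|\le1$. The series converges absolutely, since $\theta$ has finite support and all $b_x$ are finite. Estimates \eqref{eq:det} and \eqref{eq:start} remain true if $\theta$ and $f$ are replaced by their translates $\theta_y=\theta(\cdot-y)$ and $f_y$.

For a power of two $R\ge2$, let $E_R$ be the set of edges contained in $\Lambda_R$ but not in $\Lambda_{R/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider $\alpha=5/2$. Every edge with $D_\theta V_e\ne0$ lies in exactly one set $E_R$ with $R>2^m$. We claim that
\begin{equation}\label{eq:claim}
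\sum_{e\in E_R}\|D_\theta V_e\|^2\le C\sum_{e\in E_R}|e|^{-5}|\nabla_e\theta|^4\le\frac{Ct^4}{n^4R}\min\Bigl\{1,\frac LR\Bigr\}^2 .
\end{equation}
The first inequality follows from \eqref{eq:second-diff}. For the second we separate short and long edges.

If $e\in E_R$ and $|e|\le R/4$, then both endpoints have norm larger than $R/4$. By \eqref{eq:grad}, $|\nabla_e\theta|\le C|t||e|/(nR)$, and $\nabla_e\theta=0$ if $R\ge4L$. For $R<4L$ these edges contribute at most
\[
CR^2\frac{t^4}{n^4R^4}\sum_{0<|z|\le R}|z|^{-1}\le\frac{Ct^4}{n^4R}.
\]
Again by \eqref{eq:grad}, the edges $e\in E_R$ with $|e|>R/4$ contribute at most
\[
CR^{-5}R^2\,\frac{t^4}{n^4}\sum_{x\in\Z^2}\Bigl(\log_2^+\frac{\min\{R,L\}}{\max\{|x|,1\}}\Bigr)^4\le\frac{Ct^4}{n^4R^3}\min\{R,L\}^2 .
\]
This proves \eqref{eq:claim}.

For each dyadic $R>2^m$ we apply Theorem~\ref{thm:selection} with $\psi_e=D_\theta V_e$ for $e\in E_R$ and $\psi_e=0$ otherwise. By \eqref{eq:claim}, the resulting variable $X_R$ satisfies
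\[
\E X_R\le Ct^2n^{-2}\min\{1,L/R\}.
\]
There are $n$ dyadic values $R\in(2^m,L]$, so $\E\sum_RX_R\le Ct^2/n$. By \eqref{eq:det}, the deterministic terms in Theorem~\ref{thm:selection} also add up to at most $Ct^2/n$. Thus the right side of \eqref{eq:start} is bounded by a random variable $\Xi_n\ge0$ which does not depend on $\beta$, $\omega$ or $f$, and $\E\,\Xi_n\le Ct^2/n$.

It follows that $\inf_n\Xi_n=0$ almost surely. On this event, $\omega\circ\tau_t=\omega$ on $\cA_{\Lambda_{2^m}}$ for all $\beta\le\beta_0$ and $\omega\in\cG_\beta$. We intersect these events over $\beta_0,m\in\N$ and rational $t$. The theorem follows, because local observables are dense in $\cA$ and $t\mapsto\tau_tf$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $R\ge L$ be a power of two and put $\psi_e=\sum_{y\in\Lambda_R}D_{\theta_y}V_e$. Summing the translates of \eqref{eq:start} and \eqref{eq:det}, we get
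\begin{gather*}
\sum_{y\in\Lambda_R}|\omega(\tau_tf_y)-\omega(f_y)|^2\le\frac{Ct^2}n|\Lambda_R|+4\beta\sum_eJ_e\,\omega(\psi_e),\\
\sum_e|e|^{-\alpha}\|\psi_e\|\le\frac{Ct^2}n|\Lambda_R| .
\end{gather*}
Let $C'$ denote constants which may also depend on $t$, $m$ and $n$. An edge meets the support of at most $2|\Lambda_L|$ of the functions $\theta_y$. Therefore $\|\psi_e\|\le C'|e|^{-\alpha}$, and $\psi_e=0$ unless $e$ meets $\Lambda_{2R}$. It follows that
\[
\sum_{e\subset\Lambda_{4R}}\|\psi_e\|^2\le C'R^2,\qquad\sum_{e\in E_r}\|\psi_e\|^2\le C'R^2r^{2-2\alpha}\quad\text{for dyadic $r\ge8R$.}
\]
We apply Theorem~\ref{thm:selection} to each of these groups of edges. The sum $X'_R$ of the resulting variables satisfies
\[
\E X'_R\le C'R^{3/2}+C'R\sum_{r}r^{3/2-\alpha}\le C'R^{3/2},
\]
and for all $\beta\le\beta_0$, $\omega\in\cG_\beta$ and $f\in\cA_{\Lambda_{2^m}}$ with $\|f\|\le1$ we have
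\[
\frac1{|\Lambda_R|}\sum_{y\in\Lambda_R}|\omega(\tau_tf_y)-\omega(f_y)|^2\le\frac{Ct^2}n+\frac{4\beta_0X'_R}{|\Lambda_R|}.
\]
The expectations of the last term are summable over dyadic $R$, so this term tends to zero almost surely. Rounding a general $R$ up to a power of two costs at most a factor $4$. Hence the upper limit in the theorem is almost surely at most $Ct^2/n$ for every $n$, and so it is zero. We pass to all $\beta_0$, $f$ and $t$ as in the preceding proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Fix $\alpha\in(2,5/2)$ and put $\eps=\frac14(\frac52-\alpha)$. We need three classical results.
\begin{enumerate}
\item[(F1)] \emph{Ginibre's inequality} \cite{Gi70}. On the group $(\{-1,1\}\times\T)^\Lambda$, $\Lambda$ finite, let $f$ and $g$ be finite sums of real parts of characters with nonnegative coefficients. Then the mean of $f$ under the probability measure proportional to $e^g\lambda_\Lambda$ is nondecreasing in the coefficients of $g$.
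\item[(F2)] \emph{The Fr\"ohlich--Spencer theorem} \cite{FS81}. If $\beta$ is large enough, depending on $\eps$, then the nearest-neighbor plane rotator on $\Z^2$ satisfies $\langle\Re(z_x\bar z_y)\rangle\ge c(1+|x-y|)^{-\eps}$ for some $c>0$. Here $\langle\cdot\rangle$ is the unique translation invariant Gibbs measure \cite{BFL77}, which is the limit of the measures with free boundary conditions.
\item[(F3)] \emph{Comparison with percolation} \cite[Sections 1.4 and 3.4]{Gr06}. For the Ising ferromagnet in a finite part of a graph with plus boundary conditions, the mean of $s_x$ is at least the probability that $x$ lies in an infinite cluster of Bernoulli bond percolation on the graph with parameter $\tanh\beta$.
\end{enumerate}
We also use that conditioning a Gibbs measure on a tail event gives a Gibbs measure \cite[Chapter 7]{Ge11}.

We first define $\kappa$ and $\kappa'$. Let $k_0$ be a large integer, depending only on $\alpha$. For $k\ge k_0$ put
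\[
R_k=4^k,\qquad n_k=\lfloor R_k^{1-\eps}\rfloor,\qquad\delta_k=\frac1{2k(k+1)n_k}.
\]
Then $\delta_kR_k\ge R_k^\eps/(2k(k+1))$, and we may assume $\delta_kR_k\ge16$. Divide $(\frac1{k+1},\frac1k)$ into a family $\cI_k$ of $n_k$ disjoint open intervals of length $2\delta_k$. For $I\in\cI_k$ with midpoint $a_I$, let
\[
C_I=\{x\in\Z^2:x_1>0,\ x_2/x_1\in I\},\qquad A_I=\{(j,\lfloor a_Ij\rfloor):R_k\le j<2R_k\}\subset C_I .
\]
The sectors $C_I$ are pairwise disjoint. Put
\[
A_k=\bigcup_{I\in\cI_k}A_I,\qquad \cE_k=\bigl\{\{x,y\}:x\in A_k,\ y\in A_{k+1}\bigr\},\qquad\cE=\bigcup_{k\ge k_0}\cE_k .
\]
Then $|A_k|=n_kR_k$, and $2R_k\le|e|\le8R_k$ for $e\in\cE_k$. We set $\kappa_{xy}=1$ exactly if $x\sim y$ lie in the same sector, and $\kappa'_e=1$ exactly if $e\in\cE$. Each site now interacts with finitely many others, so Gibbs measures are defined for every $J\in\R^\cE$.

The sectors are thin, but each of them carries Ising order.

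\begin{lem}\label{lem:ising}
If $k_0$ and $\beta$ are large enough, then in the Ising model with couplings $\kappa$ and plus boundary conditions outside any finite set, the mean of $s_x$ is at least $1/2$ for all $x\in\bigcup_kA_k$.
\end{lem}

\begin{proof}
Let $q=1-\tanh\beta\le1/6$, and close each edge with $\kappa_e=1$ independently with probability $q$. By (F3), it suffices to show that the cluster of $x\in A_I$, $I\in\cI_k$, is finite with probability at most $1/2$.

Let $\Gamma$ be the infinite nearest-neighbor path from $x$ through the points $(j,\lfloor a_Ij\rfloor)$ and $(j+1,\lfloor a_Ij\rfloor)$, $j\ge x_1$. It has at most two vertices in each column. Each vertex $y$ of $\Gamma$ satisfies $|y_2-a_Iy_1|\le2$ and $\delta_ky_1\ge16$. Hence all sites within distance $\delta_ky_1/4$ of $y$ belong to $C_I$.

If the cluster of $x$ is finite, it is surrounded by a dual circuit which crosses only closed edges and edges with $\kappa_e=0$. This circuit crosses an edge of $\Gamma$, starting at $y$, say. Either the circuit crosses only closed edges, or it leaves the neighborhood of $y$ just described. In the second case, its first $\lfloor\delta_ky_1/8\rfloor$ steps, beginning with the crossing of $\Gamma$, cross closed edges. The total probability is therefore at most
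\[
\sum_{l\ge4}l(3q)^l+2\sum_{j\ge R_k}2^{-\lfloor\delta_kj/8\rfloor}.
\]
The first sum is at most $1/4$ for large $\beta$. The second term is $O(\delta_k^{-1}2^{-\delta_kR_k/8})$, which is at most $1/4$ for $k\ge k_0$ if $k_0$ is large.
\end{proof}

From now on $\beta$ is so large that (F2) and Lemma~\ref{lem:ising} apply. We consider the weak ferromagnetic couplings
\begin{equation}\label{eq:bias}
m_e:=R_k^{-3/2-\alpha}|e|^\alpha\le8^\alpha R_k^{-3/2},\qquad e\in\cE_k,
\end{equation}
and the block spins $M_k:=\sum_{x\in A_k}s_xz_x$. We call a probability measure \emph{oriented} if, almost surely, $M_k\ne0$ for large $k$ and
\[
\Theta:=\lim_{k\to\infty}M_k/|M_k|
\]
exists. The variable $\Theta$ is tail measurable, and the rotation through $t$ multiplies it by $e^{it}$. Given an oriented Gibbs measure, we may condition it on $\Theta$ lying in a half-open half circle of positive probability. The result is a Gibbs measure which is singular to its rotation through $\pi$. Thus \emph{the existence of an oriented Gibbs measure implies that of a noninvariant one}.

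\begin{prop}\label{prop:ferro}
For the couplings $J=m$ there is an oriented Gibbs measure $\mu$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $\alpha$ and $\beta$. Put
\[
Z_k:=\beta R_k^{-3/2-\alpha}M_{k+1}\overline{M_k}.
\]
Then $\Re Z_k$ is the contribution of $\cE_k$ to $-\beta H$, and $|Z_k|\le CR_k$. In the box $\Lambda_{2R_N}$, let $\nu_N$ be the product of the Ising measure from Lemma~\ref{lem:ising} and the plane rotator measure with free boundary conditions. Let $\mu_N$ be the probability measure proportional to $\exp(\sum_{k_0\le k<N}\Re Z_k)\,\nu_N$. For $k<N$, let $\mu_N^k$ be defined in the same way with the term $\Re Z_k$ omitted. Any weak limit point $\mu$ of $(\mu_N)$ is a Gibbs measure for $J=m$.

By Jensen's inequality and (F1),
\[
\mu_N(e^{-\Re Z_k})=\frac1{\mu_N^k(e^{\Re Z_k})}\le\exp\bigl(-\mu_N^k(\Re Z_k)\bigr)\le\exp\bigl(-\nu_N(\Re Z_k)\bigr).
\]
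Under $\nu_N$, Ising spins in different sectors are independent of each other and of the rotators. Hence Lemma~\ref{lem:ising} and (F2) give
\[
\liminf_{N\to\infty}\nu_N(\Re Z_k)\ge cR_k^{-3/2-\alpha}|A_k||A_{k+1}|R_k^{-\eps}\ge c'R_k^{5/2-\alpha-3\eps}=c'R_k^\eps
\]
with $c'>0$. Consequently,
\begin{equation}\label{eq:large}
\mu(e^{-\Re Z_k})\le\exp(-c'R_k^\eps).
\end{equation}

Next we control the argument of $Z_k$. Expanding the Boltzmann weight in a power series shows that every character has a nonnegative mean under $\mu_N^k$. So the same is true of $Z_k^a\overline{Z_k}{}^b$ for integers $a,b\ge0$, and
\[
\mu_N^k\bigl(e^{\Re(e^{it}Z_k)}\bigr)=\sum_{a,b\ge0}\frac{e^{it(a-b)}}{2^{a+b}a!\,b!}\,\mu_N^k\bigl(Z_k^a\overline{Z_k}{}^b\bigr)\le\mu_N^k(e^{\Re Z_k})\qquad\text{for $t\in\R$.}
\]
We integrate in $t$ and use that $e^{|Z|}\le C(1+|Z|)\int_0^{2\pi}e^{\Re(e^{it}Z)}\,dt$ for $Z\in\mathbb{C}$. This gives $\mu_N^k(e^{|Z_k|})\le CR_k\,\mu_N^k(e^{\Re Z_k})$. Dividing by the last factor and passing to the limit, we find
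\begin{equation}\label{eq:aligned}
\mu(e^{|Z_k|-\Re Z_k})\le CR_k .
\end{equation}

By \eqref{eq:large}, \eqref{eq:aligned}, Markov's inequality and the Borel--Cantelli lemma, $\mu$-almost surely
\[
\Re Z_k\ge\tfrac12c'R_k^\eps\quad\text{and}\quad|Z_k|-\Re Z_k\le2\log R_k\qquad\text{for all large $k$.}
\]
For such $k$ we have $M_k,M_{k+1}\ne0$ and
\[
\Bigl|\frac{M_{k+1}}{|M_{k+1}|}-\frac{M_k}{|M_k|}\Bigr|^2=2\,\frac{|Z_k|-\Re Z_k}{|Z_k|}\le CR_k^{-\eps}\log R_k .
\]
The square roots of these bounds are summable, so $\mu$ is oriented.
\end{proof}

The order survives the addition of noise, although the noise is much larger than $m_e$ on each long edge.

\begin{prop}\label{prop:noise}
Let $(g_e)_{e\in\cE}$ be independent standard Gaussian variables. For almost every $g$ there is an oriented Gibbs measure for the couplings $J=m+g$.
\end{prop}

\begin{proof}
For $e=\{x,y\}\in\cE$ we have $V_e=-|e|^{-\alpha}s_xs_y\Re(z_x\bar z_y)$. Since $\alpha>2$,
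\[
\sum_{e\in\cE}\|V_e\|^2\le\sum_k|A_k||A_{k+1}|R_k^{-2\alpha}\le16\sum_kR_k^{4-2\alpha}<\infty .
\]
Let $f_N=\exp(-\beta\sum_{k<N}\sum_{e\in\cE_k}g_eV_e)$. For each fixed spin configuration, the exponent converges almost surely, and $\E f_N^2\le\exp(2\beta^2\sum_e\|V_e\|^2)$. Under the product of the law of $g$ and the measure $\mu$ from Proposition~\ref{prop:ferro}, the sequence $f_N$ therefore converges almost surely and in $L^1$ to some $f>0$. Along a subsequence, $f_N\to f$ in $L^1(\mu)$ for almost every $g$.

Fix such a $g$ with $\mu(f)>0$. The measure $f_N\mu/\mu(f_N)$ is a Gibbs measure for the couplings which equal $m+g$ on $\bigcup_{k<N}\cE_k$ and $m$ elsewhere. For each finite volume and large $N$, these couplings have the same DLR kernel as $m+g$. Hence the total variation limit $f\mu/\mu(f)$ is a Gibbs measure for $m+g$. It is absolutely continuous with respect to $\mu$, and thus oriented.
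\end{proof}

It remains to hide the bias $m$. Choose independent uniform signs $\xi_I\in\{-1,1\}$, one for each sector, independently of $g$. Put $\xi_x=\xi_I$ for $x\in C_I$, and $\xi_x=1$ outside the sectors. Let $\mathbb{Q}$ be the law on $\R^\cE$ of
\[
J_{xy}=\xi_x\xi_y(m_{xy}+g_{xy}),
\]
and let $\P$ be the law of independent standard Gaussian variables.

\begin{prop}\label{prop:ac}
If $k_0$ is large enough, then $\mathbb{Q}$ is absolutely continuous with respect to $\P$.
\end{prop}

\begin{proof}
Write $\xi_e=\xi_x\xi_y$ for $e=\{x,y\}$, and let $\E_\xi$ denote the average over the signs. On the coordinates in $\bigcup_{k<N}\cE_k$, the density of $\mathbb{Q}$ with respect to $\P$ is
\[
\mathcal L_N=\E_\xi\exp\Bigl(\sum_{k<N}\sum_{e\in\cE_k}\bigl(\xi_em_eJ_e-\tfrac12m_e^2\bigr)\Bigr).
\]
It suffices to show that this martingale is bounded in $L^2(\P)$. Let $\xi'$ be an independent copy of $\xi$. A Gaussian integration and the fact that $\xi\xi'$ has the law of $\xi$ give
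\[
\int\mathcal L_N^2\,d\P=\E_{\xi,\xi'}\exp\Bigl(\sum_{k<N}\sum_{e\in\cE_k}m_e^2\xi_e\xi'_e\Bigr)=\E_\xi\exp\Bigl(\sum_{k<N}\sum_{e\in\cE_k}m_e^2\xi_e\Bigr).
\]
All monomials in $\xi$ have nonnegative mean, so the right side does not decrease if $m_e$ is replaced by its upper bound in \eqref{eq:bias}. The variables $T_k=n_k^{-1/2}\sum_{I\in\cI_k}\xi_I$ are independent, and
\[
8^{2\alpha}R_k^{-3}\sum_{e\in\cE_k}\xi_e=8^{2\alpha}R_k^{-3}R_kR_{k+1}\sqrt{n_kn_{k+1}}\;T_kT_{k+1}\le C_1R_k^{-\eps}(T_k^2+T_{k+1}^2).
\]
Therefore
\[
\int\mathcal L_N^2\,d\P\le\prod_{k\ge k_0}\E_\xi\exp(C_2R_k^{-\eps}T_k^2),
\]
where $C_1,C_2$ depend only on $\alpha$. From $\E_\xi e^{hT_k}\le e^{h^2/2}$ we get, by averaging over a Gaussian $h$ of variance $2a$, that $\E_\xi e^{aT_k^2}\le(1-2a)^{-1/2}$ for $0\le a<1/2$. If $C_2R_{k_0}^{-\eps}\le1/4$, the product is thus finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
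Let $\cJ\subset\R^\cE$ be the set of couplings for which a noninvariant Gibbs measure exists. For continuous $f$, $t\in\R$ and $l\in\N$, the set of $J$ admitting a Gibbs measure $\omega$ with $|\omega(\tau_tf)-\omega(f)|\ge1/l$ is closed. Indeed, the space of probability measures is compact, and each DLR kernel depends continuously on finitely many couplings. Since $\cJ$ is a countable union of such sets, it is a Borel set.

Changing finitely many couplings multiplies the Gibbs measures by a positive, continuous, rotation invariant density, up to normalization. This preserves noninvariance. Hence $\cJ$ is a tail event, and $\P(\cJ)\in\{0,1\}$.

For fixed $\xi$, the map $s_x\mapsto\xi_xs_x$ commutes with rotations and preserves the reference measure. It also preserves the first sum in \eqref{eq:model}, since $\kappa$ only joins sites of the same sector. It therefore takes Gibbs measures for $(J_e)$ to Gibbs measures for $(\xi_eJ_e)$, and $\cJ$ is invariant under this change of couplings. By Proposition~\ref{prop:noise}, $m+g\in\cJ$ almost surely, so $\mathbb{Q}(\cJ)=1$. Proposition~\ref{prop:ac} gives $\P(\cJ)>0$, and hence $\P(\cJ)=1$.
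\end{proof}

\end{document}
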